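\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hd}{\mathbb{H}^{d}}

\begin{document}

\title[Signature Kernels and Hyperbolic Development]{Signature Kernels and Hyperbolic Development from a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a $d$-dimensional Brownian motion and let $\gamma$ be a continuous path of bounded variation in $\R^{d}$. Give level $k$ of the tensor algebra the weight $(k/2)!$. Cass, Lyons and Xu \cite{CLX} proved that the expected Stratonovich signature of $B$ over $[0,s]$ then has finite norm, and that its inner product with the signature of $\gamma$ is $\cosh\rho$, where $\rho$ is the distance between the ends of the hyperbolic development of $\sqrt{s/2}\,\gamma$. Their proof expands one side by Fawcett's formula and the other by a matrix series, and compares the results. We give a self-contained proof which needs neither expansion. The weighted levels of the expected signature obey a recursion with constant coefficients. Taking norms in this recursion gives the first assertion. Pairing it with the signature of $\gamma$ gives the equation which defines the development, and hence the second.
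\end{abstract}

\maketitle

\noindent\textbf{Keywords:} The signature, expected signatures, general signature kernels, hyperbolic development, It\^o's formula

\section{Introduction}

A kernel method compares two data points through an inner product of their features. When the data are paths, a natural list of features is the signature $S(\gamma)$, the sequence of iterated integrals of $\gamma$. The resulting kernel was introduced in truncated form in \cite{KO}, and in \cite{SCFLY} the untruncated kernel was shown to solve a Goursat problem. Replacing signatures by expected signatures gives a distance between laws on path space \cite{CO}. To measure how far a sample of paths lies from Wiener measure, one must therefore pair the expected signature of Brownian motion with the signature of a given path.

Cass, Lyons and Xu \cite{CLX} studied the inner products $\langle\cdot,\cdot\rangle_{\phi}$ in which level $k$ carries a weight $\phi(k)$. For $\phi(k)=(k/2)!$ they found the identity
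\begin{equation}
\left\langle \E\left[S(\circ B)_{0,s}\right],S(\gamma)_{0,t}\right\rangle_{\phi}=\cosh\rho_{\sqrt{s/2}\,\gamma}(t),\label{intro identity}
\end{equation}
where $\rho_{\gamma}(t)$ is the distance at time $t$ of the hyperbolic development of $\gamma$ from its starting point. This is \cite[Theorem 5.2]{CLX}, and their formulae for other weights are derived from it.

Their proof, the only one we know in the literature, is brief because it draws on two earlier calculations. The first is the closed formula for $\E[S(\circ B)_{0,s}]$ due to Fawcett \cite{F} and Lyons and Victoir \cite{LV}. Contracting it with $S(\gamma)$ turns the left side of \eqref{intro identity} into a series of $2n$-fold integrals. The second goes back to Hambly and Lyons \cite{HL}, see also \cite{LX}. One expands the Cartan development as a series of iterated matrix integrals and evaluates a corner entry of each matrix product. This turns the right side into a series as well, and the two agree term by term.

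The purpose of this paper is to prove the theorem without evaluating either side. Let $r_{k}$ be $\phi(k)$ times level $k$ of the expected signature, and let $\lambda=\sqrt{s/2}$. The weight cancels the factor produced by the time integral in It\^o's formula, which leaves
\begin{equation}
r_{k+2}=\lambda^{2}r_{k}\sum_{i=1}^{d}e_{i}e_{i}.\label{intro rec}
\end{equation}
Pairing with $S(\gamma)$ shows that the left side $K(t)$ of \eqref{intro identity} satisfies
\begin{equation}
K(t)=1+\lambda^{2}\int_{0}^{t}\left\langle \int_{0}^{v}K(u)\,d\gamma_{u},\,d\gamma_{v}\right\rangle .\label{intro eq}
\end{equation}
This is the equation defining the development of $\lambda\gamma$, with its first $d$ coordinates eliminated. The matrix series, the matrix products and the $2n$-fold contractions all drop out. Beyond the definitions, we use only basic It\^o calculus and the factorial bound on iterated integrals.

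The ingredients have precedents. The It\^o step is the standard one with which a proof of Fawcett's formula begins, see \cite{FHT} for a general version, and \eqref{intro rec} is an equivalent form of that formula. Deriving an equation for a kernel by removing the last integration is the method of \cite{SCFLY}. Closing such an equation with auxiliary tensor-valued unknowns is due to Lemercier, Lyons and Salvi \cite{LLS}. Friz and Hager \cite{FH} extended this to expected signatures of L\'evy rough paths, with $\phi\equiv1$. For Brownian motion against an absolutely continuous path, their system reduces to a two-parameter equation, of which \eqref{intro eq} is a Laplace transform in the Brownian time. Our contribution is the observation that, once the weight is absorbed as in \eqref{intro rec}, the kernel can be recognised at once as a coordinate of the development.

Section \ref{sec background} fixes notation. Section \ref{sec expected} recalls the development and proves the theorem. In its final subsection, which the proof does not need, we deduce the contour-integral formulae for other weights. Numbered references to \cite{CLX} are to the 2021 arXiv version.

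\section{Background on General Signature Kernels}\label{sec background}

Let $V=\R^{d}$, with orthonormal basis $e_{1},\dots,e_{d}$. We write tensor products by juxtaposition, and use $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Hilbert--Schmidt inner product and norm on each $V^{\otimes k}$. The tensor $q=\sum_{i=1}^{d}e_{i}e_{i}$ satisfies
\begin{equation}
\|aq\|^{2}=d\,\|a\|^{2}\quad\text{and}\quad\langle aq,b\xi\eta\rangle=\langle a,b\rangle\langle\xi,\eta\rangle\label{q}
\end{equation}
for $a,b\in V^{\otimes k}$ and $\xi,\eta\in V$.

The signature of a continuous path $\gamma:[0,1]\to V$ of finite length $L$ is the tensor series whose levels are
\begin{equation}
S(\gamma)_{0,t}^{0}=1,\qquad S(\gamma)_{0,t}^{k+1}=\int_{0}^{t}S(\gamma)_{0,u}^{k}\,d\gamma_{u}.\label{sig}
\end{equation}
If $L_{t}$ is the length of $\gamma|_{[0,t]}$, then induction on $k$ gives the factorial bound
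\begin{equation}
\|S(\gamma)_{0,t}^{k}\|\leq L_{t}^{k}/k!\leq L^{k}/k!.\label{factorial}
\end{equation}
For a standard Brownian motion $B$ in $V$, the signature $S(\circ B)$ is defined by \eqref{sig} with Stratonovich integrals. Its expectation is taken level by level.

\begin{defn}
Given $\phi:\mathbb{N}\cup\{0\}\to\C$ and tensor series $a=(a_{k})$ and $b=(b_{k})$, put
\[
\langle a,b\rangle_{\phi}=\sum_{k=0}^{\infty}\phi(k)\langle a_{k},b_{k}\rangle
\]
whenever the sum converges absolutely. For $\phi\geq0$ we write $\|a\|_{\phi}^{2}=\langle a,a\rangle_{\phi}$, and $T_{\phi}(V)$ is the space of series for which this is finite. The $\phi$\textbf{-signature kernel} of Wiener measure $\mathcal{W}$ and $\gamma$ is
\[
K_{\phi}^{\mathcal{W},\gamma}(s,t)=\left\langle \E\left[S(\circ B)_{0,s}\right],S(\gamma)_{0,t}\right\rangle_{\phi}.
\]
\end{defn}

From now on $\phi$ denotes the weight $\phi(k)=(k/2)!=\int_{0}^{\infty}x^{k/2}e^{-x}dx$, for which
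\begin{equation}
\phi(k+2)=(k/2+1)\,\phi(k),\qquad\phi(2n)=n!.\label{weight}
\end{equation}
Since $\phi(k)\leq k!$, the bound \eqref{factorial} places $S(\gamma)_{0,t}$ in $T_{\phi}(V)$.

\section{Expected General Signature Kernels}\label{sec expected}

\subsection{Hyperbolic Development}

We use the hyperboloid
\[
\Hd=\{(x,y)\in V\times\R:y^{2}-\|x\|^{2}=1,\ y>0\},\qquad o=(0,1).
\]
The point $(x,y)$ lies at Riemannian distance $\rho$ from $o$, where $\cosh\rho=y$; see \cite{CFKP}. As in \cite{CLX,LX}, the \emph{hyperbolic development} of $\gamma$ is $\sigma_{\gamma}(t)=\Gamma(t)o$, where
\[
d\Gamma=F(d\gamma)\Gamma,\qquad\Gamma(0)=I,\qquad F(\xi)=\begin{pmatrix}0 & \xi\\ \xi^{T} & 0\end{pmatrix}.
\]
Written in coordinates, this says that $\sigma_{\lambda\gamma}=(x,y)$ is the unique continuous solution of the linear system
\begin{equation}
x_{t}=\lambda\int_{0}^{t}y_{u}\,d\gamma_{u},\qquad y_{t}=1+\lambda\int_{0}^{t}\langle x_{v},d\gamma_{v}\rangle.\label{dev}
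\end{equation}
The solution stays on $\Hd$, because it is continuous and $d(y^{2}-\|x\|^{2})=0$. Its distance $\rho_{\lambda\gamma}(t)$ from $o$ is therefore given by
\begin{equation}
\cosh\rho_{\lambda\gamma}(t)=y_{t}.\label{height}
\end{equation}

\subsection{The Factorially-Weighted Kernel}

We can now state and prove the theorem.

\begin{thm}[{\cite[Theorem 5.2]{CLX}}]\label{main}
Let $\phi(k)=(k/2)!$ and let $B$ be a $d$-dimensional Brownian motion. For every $0\leq s<\infty$, the expected signature $\E[S(\circ B)_{0,s}]$ lies in $T_{\phi}(V)$, with squared norm $e^{s^{2}d/4}$. For every continuous path $\gamma:[0,1]\to V$ of bounded variation and every $t\in[0,1]$,
\[
K_{\phi}^{\mathcal{W},\gamma}(s,t)=\cosh\rho_{\sqrt{s/2}\,\gamma}(t).
\]
\end{thm}

\begin{proof}
Put $\lambda=\sqrt{s/2}$ and $Z_{u}^{k}=S(\circ B)_{0,u}^{k}$. Then $Z^{0}=1$, $Z^{1}=B$ and, in It\^o form,
\[
Z_{u}^{k+2}=\int_{0}^{u}Z_{v}^{k+1}\,dB_{v}+\frac{1}{2}\int_{0}^{u}Z_{v}^{k}\,q\,dv.
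\]
By induction and It\^o's isometry, each $Z^{k}$ is bounded in $L^{2}$ on bounded intervals, so the first integral has mean zero. Hence, again by induction, $\E Z_{u}^{k}=u^{k/2}\,\E Z_{1}^{k}$ and
\[
\E Z_{s}^{k+2}=\frac{1}{2}\int_{0}^{s}\E Z_{v}^{k}\,q\,dv=\frac{\lambda^{2}}{k/2+1}\,\E Z_{s}^{k}\,q.
\]
By \eqref{weight}, the tensors $r_{k}=\phi(k)\,\E Z_{s}^{k}$ therefore satisfy
\begin{equation}
r_{0}=1,\qquad r_{1}=0,\qquad r_{k+2}=\lambda^{2}r_{k}\,q.\label{rec}
\end{equation}

For the first assertion, take norms in \eqref{rec}. The odd terms vanish and $\|r_{2n}\|^{2}=(\lambda^{4}d)^{n}$, so
\[
\left\|\E\left[S(\circ B)_{0,s}\right]\right\|_{\phi}^{2}=\sum_{n=0}^{\infty}\frac{\|r_{2n}\|^{2}}{n!}=e^{s^{2}d/4}.
\]

For the second, pair \eqref{rec} with the signature of $\gamma$. The kernel is $K(t)=\sum_{k}c_{k}(t)$, where $c_{k}(t)=\langle r_{k},S(\gamma)_{0,t}^{k}\rangle$. The sum converges uniformly, since $|c_{k}(t)|\leq(\lambda d^{1/4}L)^{k}/k!$ by \eqref{factorial}. Applying \eqref{sig} twice and then \eqref{q}, we get
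\begin{equation}
c_{0}=1,\qquad c_{1}=0,\qquad c_{k+2}(t)=\lambda^{2}\int_{0}^{t}\left\langle \int_{0}^{v}c_{k}(u)\,d\gamma_{u},\,d\gamma_{v}\right\rangle .\label{paired}
\end{equation}
Summing over $k$ shows that $y=K$ and $x=\lambda\int_{0}^{\cdot}K\,d\gamma$ solve \eqref{dev}. By uniqueness and \eqref{height}, $K(t)=\cosh\rho_{\lambda\gamma}(t)$.
\end{proof}

\begin{rem}
(1) The recursion explains the choice of weight. It was noted in \cite[Corollary 3.5]{CLX} that $\phi(k)=\E[\tau^{k/2}]$ for a standard exponential variable $\tau$. If $\tau$ is independent of $B$, then $\sum_{k}r_{k}$ is the expected signature of $B$ over $[0,s\tau]$, and \eqref{rec} identifies it as the resolvent $(1-\lambda^{2}q)^{-1}$. Tensor resolvents are used in a similar way in \cite{AGH}, to solve linear path-dependent equations.

(2) The development is sometimes defined by rolling, that is, as $G(t)o$ with $dG=GF(d\gamma)$ and $G(0)=I$. Since $F(\xi)$ is symmetric, $G=\Gamma^{T}$. The points $Go$ and $\Gamma o$ have the same last coordinate, so the theorem holds under either convention.
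\end{rem}

\subsection{Expected Signatures for Other Weights}

Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\C^{d}$, so that \eqref{dev} makes sense with any $z\in\C$ in place of $\lambda$. Let $Y(z,t)$ be the $y$-component of the solution. It is the entry denoted $\Gamma_{d+1,d+1}^{z\gamma}(t)$ in \cite{CLX}. If we multiply \eqref{paired} by $w^{k+2}$ before summing, the last step of the proof gives
\begin{equation}
\sum_{n=0}^{\infty}w^{2n}c_{2n}(t)=Y(\lambda w,t),\qquad w\in\C.\label{complex}
\end{equation}
The function $Y(\cdot,t)$ is even, so the choice of square root below does not matter. We now change the weight by Cauchy's formula, as is done in \cite{CLX}.

\begin{cor}\label{other}
Let $\mu$ be a finite signed Borel measure on $\R$, let $h:\R\to\C$ be measurable, and suppose that
\begin{equation}
\sum_{n=0}^{\infty}\frac{A^{n}}{(n!)^{2}}\int|h|^{2n}\,d|\mu|<\infty\quad\text{for every }A>0.\label{growth}
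\end{equation}
Put $\psi(k)=\int h^{k}d\mu$, and let $C$ be the positively oriented unit circle. Then for every $s\geq0$ the series $m=\E[S(\circ B)_{0,s}]$ lies in $T_{|\psi|}(V)$, and
\begin{align*}
\langle m,m\rangle_{\psi} & =\int\left[\frac{1}{2\pi i}\oint_{C}z^{-1}e^{z}\exp\left(\frac{h^{2}s^{2}d}{4z}\right)dz\right]d\mu,\\
K_{\psi}^{\mathcal{W},\gamma}(s,t) & =\int\left[\frac{1}{2\pi i}\oint_{C}z^{-1}e^{z}\,Y\left(h\sqrt{s/(2z)},t\right)dz\right]d\mu.
\end{align*}
\end{cor}

\begin{proof}
The odd levels of $m$ vanish and level $2n$ is $r_{2n}/n!$. Both left sides thus have the form $\sum_{n}\psi(2n)a_{n}/n!$, with $a_{n}=(\lambda^{4}d)^{n}/n!$ and $a_{n}=c_{2n}(t)$ respectively. In each case $|a_{n}|\leq A^{n}/n!$ for some $A$. So \eqref{growth} gives absolute convergence, and allows us to write the sum as $\int\sum_{n}a_{n}h^{2n}/n!\,d\mu$. By Cauchy's formula,
\[
\sum_{n=0}^{\infty}\frac{a_{n}h^{2n}}{n!}=\frac{1}{2\pi i}\oint_{C}z^{-1}e^{z}\sum_{n=0}^{\infty}a_{n}\left(\frac{h^{2}}{z}\right)^{n}dz.
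\]
The inner sum is an exponential in the first case, and is given by \eqref{complex} in the second.
\end{proof}

\begin{rem}
(1) A unit point mass with $h=1$ gives the original kernel $\psi\equiv1$, and recovers \cite[Theorem 5.4]{CLX}.

(2) General $\mu$ and $h$ correspond to \cite[Theorem 5.5 and Corollary 5.6]{CLX}. Our hypothesis \eqref{growth} is stronger than the one made there, namely the convergence of $\sum_{k}A^{k}(k!)^{-2}\int|h|^{k}d|\mu|$ for every $A>0$. Some strengthening is necessary. The moments $\psi(k)=k!$ of the exponential law satisfy the weaker condition, yet
\[
\|m\|_{\psi}^{2}=\sum_{n=0}^{\infty}\binom{2n}{n}\left(\frac{s^{2}d}{4}\right)^{n}
\]
is infinite when $s^{2}d\geq1$. For $\mu\geq0$ and real $h$, condition \eqref{growth} says exactly that $m\in T_{|\psi|}(V)$ for all $s$.
\end{rem}

\end{document}
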